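\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calL}{\mathcal L}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Double covers and complete curves in strata]{Double covers and complete curves in strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Chen says that a stratum of $k$-differentials with a pole of order at least $k$ contains no complete curve, even after projectivization. We give a short proof by applying the Hodge index theorem and the maximum principle on an unramified double cover of the family. The proof uses neither positivity theorems for moduli of curves nor flat geometry.
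\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix integers $k\geq 1$ and $g\geq 0$, and a tuple of integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$. Denote by $\HH^k(\mu)$ the moduli space of pairs $(C,\xi)$, where $C$ is a smooth connected complex projective curve of genus $g$ and $\xi$ is a meromorphic $k$-differential with divisor $\sum m_ip_i$, the points $p_i$ being distinct. Remembering only the curve and the divisor gives the projectivized stratum $\PP^k(\mu)=\HH^k(\mu)/\bbC^*$.

A basic question about these spaces is whether they contain complete curves. Gendron \cite{Gendron} showed that unprojectivized strata of holomorphic abelian differentials do not. For their projectivizations the question is open in general, see \cite{Mullane} for recent progress. In the presence of a pole of high enough order, the answer is the following result of Chen \cite[Theorem 1.1]{ChenAffine}.

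\begin{theorem}
\label{thm:complete}
Suppose that $m_i\leq -k$ for some $i$. Then neither $\PP^k(\mu)$ nor $\HH^k(\mu)$ contains a complete curve.
\end{theorem}

The known proofs are of two kinds. The algebraic ones combine an intersection calculation with positivity theorems for families of curves. Thus \cite{ChenAffine} quotes the negativity of sections, which goes back to Arakelov \cite{Arakelov}, together with the ampleness of the class $\kappa$. Later arguments use ample classes on the Deligne--Mumford compactification, see \cite{ChenComplete} and \cite{ChenNonvarying}; the latter proves the stronger statement that these strata are affine. The flat-geometric proof, due to Chen and Tahar \cite{ChenTahar}, constructs a strictly plurisubharmonic function. It relies on period coordinates, a length function of Mondello \cite{Mondello}, an analysis of how polar domains deform, and the canonical cyclic cover when $k>1$.

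The proof given here needs none of these results. Besides covering spaces and the maximum principle, it uses two textbook facts about a divisor $D$ on a smooth complex projective surface $Y$ (see e.g.\ \cite[Sections 0.7, 1.1, 1.2 and 4.1]{GH}).
\begin{enumerate}
\item[(A)] \emph{The Hodge index theorem.} If $D^2\geq 0$ and $D\cdot H=0$ for an ample divisor $H$, then the class of $D$ in $H^2(Y,\bbR)$ is zero.
\item[(B)] \emph{The $\partial\bar\partial$-lemma.} If the class of $D$ in $H^2(Y,\bbR)$ is zero, then $\OO_Y(D)$ has a Hermitian metric of curvature zero.
\end{enumerate}
The idea is as follows. In a complete family, the pole forces one of the marked sections to have nonnegative self-intersection. On a suitable double cover this section splits in two, and by (A) and (B) the difference of the two copies is the divisor of a multivalued function with single-valued modulus. The level curves of that function trivialize the family.

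The first of these steps, namely relation \eqref{eq:section} below and the sign change of $m_i+k$, comes from \cite{ChenAffine}, and we rederive it. Applying the index theorem on a cover is a familiar device from Lefschetz-type theorems, see \cite{Nori}. Disjoint homologous divisors were studied by Totaro \cite{Totaro} and Pereira \cite{Pereira}. In particular, the foliation by level curves, and the fact that it leaves invariant every compact curve missing the divisor, appear in \cite[Section 3]{Pereira}. Applying the maximum principle to critical values follows the proof of Diaz's theorem by Grushevsky and Krichever \cite{GK}. Our contribution is to combine these ideas into a direct proof of Theorem~\ref{thm:complete}.

\section{Complete curves in the strata}
\label{sec:complete}

We begin with a criterion for a family of pointed curves to be constant. The statement is a form of the negativity of sections mentioned above, and we prove it from (A) and (B).

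\begin{lemma}
\label{lem:constant}
Let $\pi\colon\calX\to B$ be a family of smooth connected projective curves of genus $g\geq 1$ over a smooth connected projective curve, with pairwise disjoint sections $S_1,\ldots,S_n$. If $S_1^2\geq 0$, then all fibers of $\pi$ are isomorphic as $n$-pointed curves.
\end{lemma}

\begin{proof}
\emph{Step 1: a double cover.} Let $F$ be a fiber. Since $\pi$ is a topological fiber bundle with section $S_1$, we have $\pi_1(\calX)=\pi_1(F)\rtimes\pi_1(S_1)$. The group $\Hom(\pi_1(F),\bbZ/2)$ is finite, and it has an element $\chi\neq 0$ because $g\geq 1$. Replacing $B$ by a finite unramified cover, which preserves the sign of $S_1^2$, we may assume that $\pi_1(S_1)$ fixes $\chi$. Then $\chi$ extends to a homomorphism $\pi_1(\calX)\to\bbZ/2$ that vanishes on $\pi_1(S_1)$. Let $\rho\colon\calY\to\calX$ be the corresponding unramified double cover. The fibers of $\calY\to B$ are connected, and $\rho^{-1}(S_1)$ consists of two disjoint sections $S'$ and $S''$.

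\emph{Step 2: a multivalued function.} Put $D=S'-S''$. If $H$ is ample on $\calX$, then $\rho^*H$ is ample on $\calY$, and
$$ D\cdot\rho^*H=0,\qquad D^2=2S_1^2\geq 0. $$
By (A) and (B), $\OO_\calY(D)$ has a flat Hermitian metric, hence local holomorphic frames of norm one. Writing a meromorphic section with divisor $D$ in these frames, we obtain a multivalued meromorphic function $f$ on $\calY$ with divisor $S'-S''$, whose branches differ by constant factors of modulus one.

Let $R\subset\calY$ be the locus of critical points of the restrictions of $f$ to the fibers. In local coordinates $(t,z)$, with $t$ a coordinate on $B$, it is defined by $\partial f/\partial z=0$. Here and below we replace $f$ by $1/f$ near $S''$. On each fiber $f$ has a simple zero at $S'$ and a simple pole at $S''$, so $R$ is disjoint from $S'\cup S''$. In particular $R$ is a compact curve that contains no fiber.

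Let $\Gamma$ be an irreducible component of $R\cup\rho^{-1}(S_1\cup\cdots\cup S_n)$. We claim that the branches of $f$ are locally constant along $\Gamma$. This is clear if $\Gamma$ is $S'$ or $S''$. Otherwise $\Gamma$ misses both, so $\log|f|$ is a single-valued harmonic function on the normalization of $\Gamma$. It is constant by the maximum principle, and the claim follows.

\emph{Step 3: flowing along the level curves.} Over a disc in $B$ with coordinate $t$, the conditions $v(t)=1$ and $v(f)=0$ determine a meromorphic vector field
$$ v=\frac{\partial}{\partial t}-\frac{\partial f/\partial t}{\partial f/\partial z}\,\frac{\partial}{\partial z}. $$
It is independent of the branch of $f$ and holomorphic outside $R$. Each curve $\Gamma$ from Step 2 dominates $B$, so near a general point of $\Gamma$ we can choose $z$ such that $\Gamma=\{z=0\}$. By the claim, $f=c+z^mu(t,z)$ with $c$ constant, $m\geq 1$ and $u(t,0)\not\equiv 0$. Near any point of $\Gamma$ where $u\neq 0$, replacing $z$ by $zu^{1/m}$ gives
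$$ f=c+z^m,\qquad v=\frac{\partial}{\partial t}. $$
Thus $v$ is holomorphic and tangent to $\Gamma$ at a dense set of points of $\Gamma$. Since the poles of $v$ form a divisor supported in $R$, it follows that $v$ is holomorphic everywhere. By continuity it is tangent to every $\rho^{-1}(S_i)$.

The average of $v$ and its image under the deck involution descends to a holomorphic vector field on $\calX$ over the disc, which lifts $\partial/\partial t$ and is tangent to every $S_i$. As $\pi$ is proper, the flow of this field identifies nearby pointed fibers. Since $B$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $\PP^k(\mu)$ contains a complete curve. Order the marked points, add a level structure and normalize. This gives a smooth connected projective curve $B$ and a family of smooth curves $\pi\colon\calX\to B$ with disjoint sections $S_1,\ldots,S_n$, whose pointed fibers lie in the stratum and are not all isomorphic.

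Assume first that $g\geq 1$, and let $\omega$ be the relative canonical bundle. The line bundle $\omega^{\otimes k}(-\sum m_iS_i)$ is trivial on each fiber, so it is the pullback of a line bundle $\calL$ on $B$. Take its degree on $S_i$. Since the sections are disjoint and $\omega|_{S_i}$ is the conormal bundle of $S_i$, we find
\begin{equation}
\label{eq:section}
-(m_i+k)\,S_i^2=\deg\calL\qquad\text{for all } i.
\end{equation}
The numbers $m_i+k$ have sum $k(2g-2+n)>0$, so one of them is positive. By hypothesis another is nonpositive. If every $S_i^2$ were negative, \eqref{eq:section} would give both $\deg\calL>0$ and $\deg\calL\leq 0$. Hence $S_i^2\geq 0$ for some $i$. By Lemma~\ref{lem:constant} all pointed fibers are isomorphic, a contradiction.

If $g=0$, the cross-ratios of the marked points are holomorphic functions on $B$. They are therefore constant, and we reach the same contradiction.

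Finally, a complete irreducible curve in $\HH^k(\mu)$ must now map to a point of $\PP^k(\mu)$. It then lies in a single $\bbC^*$-orbit, which is impossible because such an orbit is affine.
\end{proof}

\begin{remark}
The same argument shows that $\HH^k(\mu)$ contains no complete curve for any $\mu$, which recovers the results of \cite{Gendron, ChenComplete}. Indeed, a family of differentials trivializes $\calL$. For $g\geq 1$, relation \eqref{eq:section} then gives $S_i^2=0$ for an index with $m_i+k>0$, and Lemma~\ref{lem:constant} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arakelov}
S. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

\bibitem{ChenAffine}
D. Chen, \emph{Affine geometry of strata of differentials}, arXiv:1706.01142.

\bibitem{ChenComplete}
D. Chen, \emph{Complete curves in the strata of differentials}, arXiv:2208.10717.

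\bibitem{ChenNonvarying}
D. Chen, \emph{Nonvarying, affine, and extremal geometry of strata of differentials}, arXiv:2209.05539.

\bibitem{ChenTahar}
D. Chen and G. Tahar, \emph{Complete subvarieties in the projectivized strata of meromorphic differentials}, arXiv:2511.07102.

\bibitem{Gendron}
Q. Gendron, \emph{Les strates ne poss\`edent pas de vari\'et\'es compl\`etes}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 197--200.

\bibitem{GH}
P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem{GK}
S. Grushevsky and I. Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, arXiv:0810.2139.

\bibitem{Mondello}
G. Mondello, \emph{On the cohomological dimension of the moduli space of Riemann surfaces}, Duke Math. J. \textbf{166} (2017), 1463--1515.

\bibitem{Mullane}
S. Mullane, \emph{Semipositivity and complete subvarieties of projectivised strata of holomorphic differentials}, arXiv:2610.41287.

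\bibitem{Nori}
M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem{Pereira}
J. V. Pereira, \emph{Fibrations, divisors and transcendental leaves}, arXiv:math/0405078.

\bibitem{Totaro}
B. Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\end{thebibliography}

\end{document}
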